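\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newenvironment{pf}{\noindent{\sl Proof.}}{\hfill$\square$\par\medskip}

\title{Edge-transitive maps with automorphism group\\
$S_n$, $A_n$ or $L_2(q)$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones has determined which of the groups $S_n$, $A_n$ and $L_2(q)$ are automorphism groups of maps in each of the $14$ Graver--Watkins classes of edge-transitive maps. A short proof of the whole of this theorem is given, including all the exceptional cases. It dispenses with Nuzhin's results on generating triples of involutions, Dickson's list of the subgroups of $L_2(q)$ and Macbeath's theory of generating pairs, and it needs no machine computation.
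\end{abstract}

\section{Introduction}

If a map on a surface is edge-transitive, then its quotient by its automorphism group is a map with a single edge. There are $14$ such quotients, and they give the $14$ classes of Graver and Watkins~\cite{GW}. The most familiar are class $1$ (regular maps) and class $2^P{\rm ex}$ (chiral maps). For a class $T$, write $\G(T)$ for the set of groups isomorphic to the full automorphism group of some map in $T$. Maps are connected, and they may be non-orientable or have a boundary.

\v Sir\'a\v n, Tucker and Watkins~\cite{STW} found infinitely many symmetric groups lying in every set $\G(T)$. The definitive form of their result is due to Jones~\cite[Theorem~1.1]{Jon16}, and it is the subject of this paper.

\begin{thm}[Jones]\label{main}
For each edge-transitive class $T$, the groups $S_n$, $A_n$ and $L_2(q)=PSL_2(q)$ belonging to $\G(T)$ are exactly those given in Table~\ref{answer}.
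\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Class $T$ & $S_n$ & $A_n$ & $L_2(q)$\\
\hline\hline
$1$ & $n\ge1$ & $n=1,2,5$ or $n\ge9$ & $q\ne3,7,9$\\
$2$, $2^*$, $2^P$ & $n\ge2$ & $n\ge5$ & $q\ne3$\\
$2\,{\rm ex}$, $2^*{\rm ex}$, $2^P{\rm ex}$ & $n\ge6$ & $n\ge8$ & none\\
$3$ & $n\ge2$ & $n\ge5$ & $q\ne3$\\
$4$, $4^*$, $4^P$ & $n\ge2$ & $n\ge4$ & all\\
$5$, $5^*$, $5^P$ & $n\ge6$ & $n\ge7$ & none\\
\hline
\end{tabular}
\caption{The groups realised in each class.}
\label{answer}
\end{table}

The first row goes back to Sjerve and Cherkassoff~\cite{SC} and to Nuzhin (see~\cite{Nuz} for $A_n$). The proof in~\cite{Jon16} draws on three substantial results. These are Nuzhin's theorem on $A_n$, in which each residue of $n$ mod~$(4)$ has its own generators, Dickson's classification of the subgroups of $L_2(q)$, and a theorem which Singerman~\cite{Sin} derived from work of Macbeath~\cite{Mac}. A later treatment of the simple groups~\cite{Jon21} also quotes the classification by Leemans and Liebeck~\cite{LL} for the third row. More recently, Young~\cite{You} has used Macbeath's results to extend Singerman's theorem to $PGL_2(q)$, and Chen and Tang~\cite{CT} have shown that as $n\to\infty$ almost all orientably regular maps with group $S_n$ or $A_n$ are chiral.

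None of these results is used below. We treat only Theorem~\ref{main}, and not the companion theorems in~\cite{Jon16} on other simple groups or on orientable maps.

\section{Outline of the method}

As in~\cite{STW, Jon16}, the problem is first turned into one about generators. The simplifications come after this step.
\begin{itemize}
\item One triple of involutions realises $A_n$ in class $1$ for every $n\ge9$. Parities are corrected by two optional transpositions, which do not affect the proof that it generates $A_n$.
\item One involution, $(1,2)(3,5)$, together with a long cycle, realises all the groups in the third row of Table~\ref{answer}, both symmetric and alternating.
\item One orbit count excludes $A_7$, $A_8$ and $L_2(7)$ from class $1$.
\item Three linear equations exclude all the non-abelian groups missing from the last row. They replace both Macbeath's theory and a case analysis for $S_5$.
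\item Dickson's classification is replaced by the calculation of one product of $2\times2$ matrices.
\end{itemize}

Besides the algebraic description of maps, we assume only textbook group theory. Specifically, we use the following facts.
\begin{enumerate}
\item (Jordan's Theorem \cite[Theorem~13.9]{Wie}.) A primitive group of degree $n$ which has a cycle of prime length $p\le n-3$ among its elements contains $A_n$.
\item For $n\ne6$, all automorphisms of $S_n$ and $A_n$ are conjugations by elements of $S_n$. An automorphism of $S_6$ which preserves the class of $6$-cycles is inner~\cite[Ch.~2]{Wil}.
\item The groups $S_3,S_4,S_5$ are isomorphic to $PGL_2(q)$ for $q=2,3,5$. Also $L_2(2)\cong S_3$, $L_2(3)\cong A_4$, $L_2(4)\cong L_2(5)\cong A_5$, $L_2(7)\cong GL_3(2)$ and $L_2(9)\cong A_6$~\cite[Ch.~3]{Wil}.
\item The Coxeter groups $[3,3]$ and $[3,5]$, the full symmetry groups of the tetrahedron and the icosahedron, have orders $24$ and $120$~\cite[Ch.~4]{CM}.
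\end{enumerate}
Permutations are multiplied from left to right.

\section{Edge-transitive maps}

\subsection{Parent groups and forbidden automorphisms}

A map can be identified with a transitive action, on its flags, of the group
\[\Gamma=\langle R_0,R_1,R_2\mid R_i^2=(R_0R_2)^2=1\rangle=E*\langle R_1\rangle,\]
the edges being the orbits of the four-group $E=\langle R_0,R_2\rangle$ (see~\cite{JT}). If $M$ is the stabiliser of a flag and $N=N_\Gamma(M)$, then the automorphism group is isomorphic to $N/M$, and edge-transitivity means that $\Gamma=NE$. The class of the map records the conjugacy class of this {\em parent group\/} $N$, that is, the action of $\Gamma$ on its cosets.

Since $E$ is transitive on these cosets, the action is specified by $K=N\cap E$ and by the permutation $\rho$ of $E/K$ induced by $R_1$. Automorphisms of $E$ extend to $\Gamma$ by fixing $R_1$. The resulting operations on maps, generated by duality and Petrie duality, preserve automorphism groups, and their orbits on the classes are the rows of Table~\ref{answer}. So we need only the six classes in Table~\ref{parents}.

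\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
$T$ & $K$ & $\rho$ & Generators of $N$\\
\hline\hline
$1$ & $E$ & identity & $R_0,\ R_1,\ R_2$\\
$2$ & $\langle R_2\rangle$ & identity & $R_2,\ R_1,\ R_0R_1R_0$\\
$2\,{\rm ex}$ & $\langle R_2\rangle$ & $(K,KR_0)$ & $R_1R_0,\ R_2$\\
$3$ & $1$ & identity & $eR_1e\quad(e\in E)$\\
$4$ & $1$ & $(R_0,R_0R_2)$ & $R_0R_1R_0R_2,\ R_1,\ R_2R_1R_2$\\
$5$ & $1$ & $(1,R_2)(R_0,R_0R_2)$ & $R_1R_2,\ R_0R_1R_0R_2$\\
\hline
\end{tabular}
\caption{Six representative parent groups.}
\label{parents}
\end{table}

The following criterion is known \cite[Condition~3.2]{STW}, \cite{Jon16}. We include its proof for completeness.

\begin{prop}\label{criterion}
A group $G$ lies in $\G(T)$ if and only if it has generators, possibly trivial or repeated, which satisfy the relations for $T$ in Table~\ref{forbidden} and are not sent by any automorphism of $G$ to one of the forbidden images.
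\end{prop}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
$T$ & Generators & Relations & Forbidden images\\
\hline\hline
$1$ & $(a,b,c)$ & $a^2=b^2=c^2=(ac)^2=1$ & none\\
$2$ & $(a,b,c)$ & $a^2=b^2=c^2=1$ & $(a,c,b)$\\
$2\,{\rm ex}$ & $(x,y)$ & $y^2=1$ & $(x^{-1},y)$\\
$3$ & $(a,b,c,d)$ & $a^2=b^2=c^2=d^2=1$ & $(b,a,d,c),\ (c,d,a,b),\ (d,c,b,a)$\\
$4$ & $(x,b,c)$ & $b^2=c^2=1$ & $(x^{-1},c,b)$\\
$5$ & $(x,y)$ & none & $(x^{-1},y^{-1}),\ (y,x),\ (y^{-1},x^{-1})$\\
\hline
\end{tabular}
\caption{Conditions on generators.}
\label{forbidden}
\end{table}

\begin{pf}
Apply the Reidemeister--Schreier method with a transversal inside $E$. It expresses $N$ as the free product of $K$, a group $\langle eR_1e\rangle\cong C_2$ for each fixed point $Ke$ of $\rho$, and a group $\langle eR_1e'\rangle\cong C_\infty$ for each transposition $(Ke,Ke')$ of $\rho$. This gives the generators in Table~\ref{parents}, with the defining relations in Table~\ref{forbidden}. Generating tuples of $G$ satisfying these relations therefore correspond to epimorphisms $N\to G$, and we must decide when the kernel $M$ has $N_\Gamma(M)=N$. This is automatic if $T=1$.

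Let $T\ne1$, and let $E_0$ be the set of elements of $E\setminus K$ which normalise $N$, that is, whose action on $E/K$ commutes with $\rho$. Thus $E_0=\{R_2\}$ if $T=4$, and $E_0=E\setminus K$ otherwise. If $N_\Gamma(M)>N$, then $N_\Gamma(M)$ either equals $\Gamma$ or contains $N$ with index $2$. As $\Gamma=NE$, in both cases it meets $E_0$. So $N_\Gamma(M)=N$ if and only if no element of $E_0$ normalises $M$. Acting by conjugation, representatives of $E_0$ modulo $K$ perform exactly the forbidden substitutions on the generators of $N$, and such a substitution preserves $M$ precisely when it induces an automorphism of $G$.
\end{pf}

\subsection{Some useful lemmas}

The inclusions in the first lemma were observed by Jones~\cite{Jon16}.

\begin{lemma}\label{inclusions}
Every non-abelian group in $\G(1)$ is in $\G(2)$. Moreover, $\G(2)\subseteq\G(3)\cap\G(4)$ and $\G(2\,{\rm ex})\subseteq\G(5)$.
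\end{lemma}

\begin{pf}
If $(a,b,c)$ realises a non-abelian group in class $1$, then by symmetry we may assume that $ab\ne ba$. Since $ac=ca$, no automorphism fixes $a$ and interchanges $b$ and $c$.

If $(a,b,c)$ realises $G$ in class $2$, it also does so in class $4$. We have $b\ne c$, for otherwise the identity automorphism would be forbidden. Hence no automorphism sends $a$ to both $b$ and $c$, and $(a,a,b,c)$ realises $G$ in class $3$.

If $(x,y)$ realises $G$ in class $2\,{\rm ex}$, then $x^2\ne1$ for the same reason. Hence no automorphism sends $x$ to $y^{\pm1}$, and $(x,y)$ realises $G$ in class $5$.
\end{pf}

The next lemma is a familiar tool in the theory of coset diagrams; see Conder~\cite{Con} and Everitt~\cite{Eve}.

\begin{lemma}\label{cycle}
Let $G=\langle g_1,\ldots,g_r\rangle\le S_n$ be transitive, and let $z\in G$ be a cycle of prime length $p\le n-3$, with support $\Delta$. If each $g_i$ sends some point of $\Delta$ into $\Delta$, then $G\ge A_n$.
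\end{lemma}

\begin{pf}
Consider a $G$-invariant partition into blocks of size at least $2$. A block moved by $z$ would have $p$ disjoint images under $\langle z\rangle$, all inside $\Delta$, which is impossible. So $z$ preserves every block, and $\Delta$ lies in a single block. This block is preserved by each $g_i$, so it contains all $n$ points. Thus $G$ is primitive, and Jordan's Theorem applies.
\end{pf}

The last two lemmas provide obstructions. The first is the theorem of Singerman~\cite{Sin} and Young~\cite{You}. The idea of its proof comes from Kleinian groups, where J\o rgensen's Lie product $XY-YX$ plays the part of $Z$.

\begin{lemma}\label{invert}
If $G=L_2(q)$ or $PGL_2(q)$, then every generating pair of $G$ is inverted by an automorphism. Hence $G$ lies in neither $\G(5)$ nor $\G(2\,{\rm ex})$.
\end{lemma}

\begin{pf}
Let $X,Y\in GL_2(q)$ represent the generators. The three linear equations
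\[\tr Z=\tr ZX=\tr ZY=0\]
have a non-zero solution $Z$ in the four-dimensional space of $2\times2$ matrices over $\F_q$. The adjugate $A^*=(\tr A)I-A$ reverses products, so
\[ZX=-(ZX)^*=-X^*Z^*=X^*Z,\]
and likewise $ZY=Y^*Z$. It follows that $\ker Z$ is invariant under $X$ and $Y$. As $G$ fixes no point of the projective line, $Z$ is invertible. Since $X^*$ and $Y^*$ are scalar multiples of $X^{-1}$ and $Y^{-1}$, conjugation by $Z$ is the required automorphism.
\end{pf}

The second is a simple relative of the inequalities of Ree~\cite{Ree} and Scott~\cite{Sco}.

\begin{lemma}\label{count}
Suppose that a non-abelian simple group $G\in\G(1)$ acts on $m$ points with $k$ orbits, and that every involution fixes exactly $f$ points. Then $5f\le m+4k$.
\end{lemma}

\begin{pf}
Let $(a,b,c)$ realise $G$ in class $1$. Since $G$ is neither cyclic nor dihedral, $V=\langle a,c\rangle$ has order $4$ and $b\ne1$. Averaging the numbers of fixed points shows that $V$ has $(m+3f)/4$ orbits. Each of the $(m-f)/2$ transpositions in $b$ links at most two of them, so
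\[k\ge\frac{m+3f}{4}-\frac{m-f}{2}=\frac{5f-m}{4},\]
as required.
\end{pf}

\section{Realising symmetric groups}

We begin with a construction which will also serve for the alternating groups. It extends the pair used for $S_6$ in~\cite{Jon16}.

\begin{lemma}\label{chiral}
Let $n\ge6$, let $y=(1,2)(3,5)$, and let $x$ be one of the cycles
\[x_1=(1,2,3,4,5,6,\ldots,n),\qquad x_2=(1,2,3,4,6,\ldots,n).\]
Then no element of $S_n$ inverts $x$ and commutes with $y$. Moreover, $\langle x_1,y\rangle\ge A_n$ if $n\ge8$, and $\langle x_2,y\rangle\ge A_n$ if $n\ge7$.
\end{lemma}

\begin{pf}
Of the two pairs transposed by $y$, only $\{1,2\}$ consists of neighbours in the cycle $x$. A permutation inverting $x$ and commuting with $y$ must therefore preserve this pair. As it reverses the cycle, it interchanges $1$ and $2$, and so sends $3$ to $n$. This is impossible, since $y$ moves $3$ and fixes $n$.

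For the stated values of $n$, the conjugate $y'=x^{-3}yx^3$ is $(4,5)(6,8)$ or $(4,6)(5,7)$ as $x=x_1$ or $x_2$. Hence $(yy')^2$ is a $3$-cycle, with support $\{3,4,5\}$ or $\{3,5,7\}$ respectively. Now $\langle x,y\rangle$ is transitive, $y$ sends $3$ to $5$, $x_1$ sends $3$ to $4$, and $x_2$ fixes $5$, so Lemma~\ref{cycle} applies.
\end{pf}

\begin{thm}\label{sym}
The entries for $S_n$ in Table~\ref{answer} are correct.
\end{thm}

\begin{pf}
By Proposition~\ref{criterion} the trivial group is realised in class $1$ and in no other, while $S_2$ is realised in classes $1$ and $2$ by $a=b=1$, $c=(1,2)$. For $n\ge3$ we follow~\cite{Jon16} and take the permutations
\[a=(0,1),\qquad b:i\mapsto-i,\qquad c:i\mapsto1-i\]
of $\Z_n$. Here $a$ commutes with $c$, and together with $bc:i\mapsto i+1$ it generates $S_n$. With Lemma~\ref{inclusions}, this settles classes $1$, $2$, $3$ and $4$.

If $n\le5$ then $S_n$ is abelian or of the form $PGL_2(q)$. So each generating pair is inverted by an automorphism, and classes $2\,{\rm ex}$ and $5$ are excluded.

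If $n\ge7$, choose $x$ in Lemma~\ref{chiral} to be the odd one of $x_1$ and $x_2$; when $n=7$ this is $x_2$. Then $(x,y)$ realises $S_n$ in class $2\,{\rm ex}$. If $n=6$, take $x=x_1$. Then $(xy)^3=(3,4)$, so $\langle x,y\rangle=S_6$. An automorphism inverting the $6$-cycle $x$ is inner, so by Lemma~\ref{chiral} it cannot fix $y$. Thus $S_n\in\G(2\,{\rm ex})\subseteq\G(5)$ for all $n\ge6$.
\end{pf}

\section{Realising alternating groups}

For class $1$ we attach a path to a small permutation diagram, a device also found in~\cite{Nuz, Pel}. The point of the diagram in Figure~\ref{diagram} is that it leaves room to change the parities of $b$ and $c$ independently.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.72, v/.style={circle,fill=black,inner sep=0.7mm}]
\node[v,label=below:$1$] (p1) at (0,0) {};
\node[v,label=above:$2$] (p2) at (0,2) {};
\node[v,label=above:$3$] (p3) at (2,2) {};
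\node[v,label=below:$4$] (p4) at (2,0) {};
\node[v,label=above:$5$] (p5) at (4,2) {};
\node[v,label=below:$6$] (p6) at (4,0) {};
\node[v,label=below:$7$] (p7) at (6,0) {};
\node[v,label=below:$8$] (p8) at (8,0) {};
\node[v,label=below:$9$] (p9) at (10,0) {};
\node[v,label=below:$10$] (p10) at (12,0) {};
\node[v,label=below:$11$] (p11) at (14,0) {};
\draw[thick] (p1)--(p2) (p3)--(p4) (p5)--(p6) (p7)--(p8);
\draw[thick,dashed] (p2)--(p3) (p6)--(p7) (p8)--(p9) (p10)--(p11);
\draw[thick,dashed] (p1)--node[above]{$\delta$}(p4);
\draw[very thick,dotted] (p3)--(p5) (p4)--(p6) (p9)--(p10) (p11)--(15,0);
\draw[very thick,dotted] (p1) to[bend left=55] node[left]{$\varepsilon$} (p2);
\node at (16,0) {$\cdots$};
\end{tikzpicture}
\caption{The involutions $a$ (solid), $b$ (dashed) and $c$ (dotted). The edges marked $\delta$ and $\varepsilon$ are optional.}
\label{diagram}
\end{figure}

\begin{prop}\label{altregular}
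For $n\ge5$, we have $A_n\in\G(1)$ if and only if $n\ne6,7,8$.
\end{prop}

\begin{pf}
For $n\ge9$ put
\begin{align*}
a&=(1,2)(3,4)(5,6)(7,8),\\
b&=(1,4)^\delta\,(2,3)\cdot(6,7)(8,9)(10,11)\cdots,\\
c&=(1,2)^\varepsilon\,(3,5)(4,6)\cdot(9,10)(11,12)\cdots,
\end{align*}
where only the transpositions with both entries at most $n$ are included, and $\delta,\varepsilon\in\{0,1\}$ are chosen to make $b$ and $c$ even. These involutions generate a transitive subgroup of $A_n$, and $a$ commutes with $c$. The orbits of $\langle a,b\rangle$ are $\{1,2,3,4\}$, on which $ab$ has order $4$ or $2$, the set $\Delta=\{5,6,7,8,9\}$, on which $ab$ is a $5$-cycle, and sets of size at most $2$. So $(ab)^4$ is a $5$-cycle with support $\Delta$. Since $a$ and $b$ preserve $\Delta$ and $c$ fixes $7$, Lemma~\ref{cycle} gives $\langle a,b,c\rangle=A_n$.

For $n=5$ take Nuzhin's triple $a=(1,2)(3,4)$, $b=(2,3)(4,5)$, $c=(1,4)(2,3)$. It generates $A_5$ because $\langle bc\rangle$, $\langle a,c\rangle$ and $\langle ab\rangle$ have orders $3$, $4$ and $5$.

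The natural action of $A_7$ has $(m,k,f)=(7,1,3)$, so Lemma~\ref{count} excludes this group.

Let $A_8$ act on the $8$ points together with their $35$ partitions into two $4$-sets. A double transposition fixes $4$ points and preserves $1+12+1=14$ of the $4$-sets, sending none to its complement, so it fixes $7$ partitions. Any other involution fixes no points, preserves $6$ of the $4$-sets and sends $16$ to their complements, so it fixes $11$ partitions. Thus $(m,k,f)=(43,2,11)$, and Lemma~\ref{count} excludes $A_8$ since $55>51$.

Finally, suppose that a four-group $V$ and an involution $b$ generate $A_6$. Then $V$ has $(6+3\cdot2)/4=3$ orbits, of sizes $4,1,1$ or $2,2,2$, and the two transpositions of $b$ link them in a chain. After renumbering, $V=\langle a,c\rangle$ with
\[\begin{array}{llll}
&a=(1,3)(2,4),&b=(1,5)(2,6),&c=(1,4)(2,3)\\[2pt]
\hbox{or}&a=(1,2)(5,6),&b=(2,3)(4,5),&c=(1,2)(3,4).
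\end{array}\]
Now $ab$ has order $3$ and $bc$ has order $3$ or $5$. So $A_6$ is a quotient of $[3,3]$ or $[3,5]$, and both of these groups are too small.
\end{pf}

The next proof follows that in~\cite{Jon16}, with a normalisation which leaves only one pair to be tested for generation.

\begin{prop}\label{A7}
The group $A_7$ is in $\G(5)$ but not in $\G(2\,{\rm ex})$.
\end{prop}

\begin{pf}
Regard $\Z_7$ as the vertex set of a regular heptagon, whose chords have lengths $1$, $2$ or $3$, measured along the perimeter. The permutations inverting a non-trivial translation are the reflections $i\mapsto k-i$.

The elements $i\mapsto i+1$ and $(0,1,3)$ generate $A_7$ by Lemma~\ref{cycle}. Their orders differ, and no reflection preserves the scalene triangle $\{0,1,3\}$, so $A_7\in\G(5)$.

Suppose that $(x,y)$ realises $A_7$ in class $2\,{\rm ex}$. Then so does $(xy,y)$, since an automorphism inverting $xy$ and fixing $y$, followed by conjugation by $y$, would invert $x$ and fix $y$. As $y$ is a double transposition, transitivity and parity show that $x$ has one or three cycles, counting fixed points. If it has three, then $y$ links them in a chain and $xy$ is a $7$-cycle. We may therefore assume that $x$ is a translation of $\Z_7$, in which case no reflection commutes with $y$.

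The two chords representing $y$ must have different lengths, for otherwise a reflection would interchange them. Multiplication by $2$ permutes the three lengths cyclically, so after an affine renumbering $y=(0,1)(j,j+2)$ with $j=2,3$ or $4$. The reflection $i\mapsto1-i$ commutes with $y$ if $j=3$, and it interchanges the other two cases. This leaves $y=(0,1)(2,4)$. But now $x$ and $y$ both permute the seven translates
\[023,\quad134,\quad245,\quad356,\quad460,\quad501,\quad612\]
of $\{0,2,3\}$, whereas $A_7$ is transitive on all $35$ triples.
\end{pf}

\begin{thm}\label{alt}
The entries for $A_n$ in Table~\ref{answer} are correct.
\end{thm}

\begin{pf}
The groups $A_1$ and $A_2$ are trivial. Neither $A_3$ nor $A_4$ is generated by involutions, which excludes them from classes $1$, $2$ and $3$. For $A_3$, inversion is a forbidden automorphism in the other classes. The group $A_4$ is realised in class $4$ by $x=(1,2,3)$, $b=(1,2)(3,4)$ and $c=1$.

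Lemma~\ref{invert} excludes $A_4$, $A_5$ and $A_6$ from classes $2\,{\rm ex}$ and $5$, and Proposition~\ref{A7} deals with $A_7$. If $n\ge8$, choosing $x$ to be the even one of $x_1$ and $x_2$ in Lemma~\ref{chiral} gives $A_n\in\G(2\,{\rm ex})\subseteq\G(5)$.

By Proposition~\ref{altregular} and Lemma~\ref{inclusions}, it remains to realise $A_6$, $A_7$ and $A_8$ in class $2$. Take $a=(1,2)(4,5)$ and
\[\begin{array}{lll}
b=(2,3)(4,5),&c=(3,4)(5,6)&\hbox{if } n=6,\\[2pt]
b=(2,3)(6,7),&c=(3,4)(5,6)&\hbox{if } n=7,\\[2pt]
b=(2,3)(6,7),&c=(1,2)(3,4)(5,6)(7,8)&\hbox{if } n=8.
\end{array}\]
In each case $(ab)^2$ is a $3$-cycle with support $\{1,2,3\}$, and Lemma~\ref{cycle} gives $\langle a,b,c\rangle=A_n$. Since $ac$ has order $4$ while $ab$ has order $3$ or $6$, there is no forbidden automorphism.
\end{pf}

\section{Realising $L_2(q)$}

As in~\cite{Jon16}, two of our three involutions generate the group of monomial matrices. There, generation is deduced from Dickson's classification. Here we show directly that the third involution leads to a transvection.

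\begin{prop}\label{L2regular}
If $q=8$ or $q\ge11$ then $L_2(q)\in\G(1)$.
\end{prop}

\begin{pf}
We write elements of $G=L_2(q)$ as matrices of determinant $1$, up to sign, and we recall that every element of $\F_q$ is a sum of two squares. Let $h_\lambda={\rm diag}(\lambda,\lambda^{-1})$, let $\omega$ generate $\F_q^*$, and put
\[a=\mat{s}{t}{t}{-s},\qquad c=\mat{0}{-1}{1}{0},\qquad b=ch_\omega,\]
where $s$ and $t$, to be chosen below, satisfy $s^2+t^2=-1$ and $st\ne0$. These matrices have trace $0$ and $ac=-ca$, so they satisfy the relations for class $1$. The subgroup $D=\langle b,c\rangle$ consists of all the diagonal and antidiagonal elements of $G$. Suppose that $H=\langle a,b,c\rangle\ne G$. We claim that
\begin{equation}\label{nozero}
\hbox{no element of $H\setminus D$ has a zero entry.}
\end{equation}
Given such an element, multiplication by $c$ on one or both sides, if necessary, moves the zero to the bottom left. Multiplication by some $h_\lambda$ then gives $\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)\in H$ with $\nu\ne0$. Conjugation by the elements $h_\lambda$ multiplies $\nu$ by arbitrary non-zero squares, so taking products shows that $H$ contains all upper unitriangular matrices. Their conjugates by $c$ are the lower unitriangular matrices, and together these generate $G$. This proves (\ref{nozero}).

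We obtain a contradiction by considering the elements
\[g_\lambda=ah_\lambda a=\frac1\lambda
\mat{\lambda^2s^2+t^2}{st(\lambda^2-1)}{st(\lambda^2-1)}{\lambda^2t^2+s^2}\in H.\]

\noindent{\bf Case 1} Suppose that $-1=i^2$ for some $i\in\F_q$. We can choose $s$ and $t$ with $s^2\ne t^2$. Indeed, if $q$ is even, take $s\ne0,1$ and $t=s+1$. If $q$ is odd, the equation $(s+it)(s-it)=-1$ has $q-1\ge12$ solutions, of which four have $st=0$ and at most four have $s^2=t^2$. Now put $\lambda=it/s$. The diagonal entries of $g_\lambda$ are $0$ and $(t^2-s^2)/(\lambda s^2)\ne0$, contradicting (\ref{nozero}).

\medskip

\noindent{\bf Case 2} Suppose that $-1$ is not a square, so that every solution of $s^2+t^2=-1$ has $st\ne0$. Take any solution if $q>11$, and take $s=t=4$ if $q=11$.

The group $D$ acts on the projective line by $z\mapsto\lambda^2z$ and $z\mapsto-\lambda^2/z$, so in this case it is transitive on $\F_q^*$. If $g\in H\setminus D$ then $g(\infty)\in\F_q^*$ by (\ref{nozero}), so $g(\infty)=d(a(\infty))$ for some $d\in D$. The matrix $(da)^{-1}g$ is then triangular, so it lies in $D$ by (\ref{nozero}). Thus $H\setminus D\subseteq DaD$.

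Each element of $DaD$ has the form $h_\lambda ah_\mu$ or $h_\lambda ach_\mu$, so the product of its off-diagonal entries is $t^2$ or $s^2$. If $\lambda\ne0,\pm1$ then $g_\lambda$ has no zero entry, since $-1$ is not a square, so $g_\lambda\in H\setminus D$. Hence $s^2t^2(\lambda-\lambda^{-1})^2\in\{t^2,s^2\}$, that is,
\[\lambda-\lambda^{-1}\in\{\pm s^{-1},\pm t^{-1}\}\qquad\hbox{for all }\lambda\ne0,\pm1.\]
Each value of $\lambda-\lambda^{-1}$ arises from at most two values of $\lambda$. So $q-3\le8$, and if $s=t$ then $q-3\le4$. The first inequality fails for $q>11$, and the second for $q=11$.
\end{pf}

\begin{thm}\label{L2}
The entries for $L_2(q)$ in Table~\ref{answer} are correct.
\end{thm}

\begin{pf}
Lemma~\ref{invert} excludes classes $2\,{\rm ex}$ and $5$. For $q\le5$ and $q=9$ the group is symmetric or alternating, so Theorems~\ref{sym} and~\ref{alt} apply. For $q=8$ and $q\ge11$ we use Proposition~\ref{L2regular} and Lemma~\ref{inclusions}.

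There remains $L_2(7)\cong GL_3(2)$. Its action on the non-zero vectors of $\F_2^3$ has $(m,k,f)=(7,1,3)$, so by Lemma~\ref{count} it is not in $\G(1)$. Let $a$ and $b$ be the permutation matrices of $(2,3)$ and $(1,2)$, and let $c$ be the elementary matrix $I+E_{12}$. The conjugates of $c$ under $\langle a,b\rangle$ are all six matrices $I+E_{ij}$ with $i\ne j$, so $\langle a,b,c\rangle=GL_3(2)$. Since $ab$ and $ac$ have orders $3$ and $4$, this group is in $\G(2)$, and hence in $\G(3)$ and $\G(4)$.
\end{pf}

Together, Theorems~\ref{sym}, \ref{alt} and~\ref{L2} prove Theorem~\ref{main}.

\end{document}
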